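\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\DeclareMathOperator{\cf}{cf}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cardc}{\mathfrak{c}}
\newcommand{\cardp}{\mathfrak{p}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcV}{\mathcal{V}}

\begin{document}

\begin{abstract}
In response to a problem of Isbell, Milovich used $\Diamond(E^\cardc_\omega)$ and $\cardp=\cardc$ to build a non-P-point $\mcU$ with $\cardc<_T\la\mcU,\supseteq^*\ra\leq_T\la\mcU,\supseteq\ra<_T[\cardc]^{<\omega}$. We give a short proof from $\cardp=\cardc$ and Ramsey's theorem for pairs. A single homogeneous set yields the strict upper bound, and the map $A\mapsto[A]^2$ handles both orderings and the failure of the P-point property at once.
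\end{abstract}

\title{A non-P-point of intermediate Tukey class from Ramsey's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Tukey maps}

\begin{definition}
A set with a reflexive transitive relation $\leq$ is \emph{directed} if each of its finite subsets is bounded (above). We give $\cardc$ its order as an ordinal, and we order $[\cardc]^{<\omega}$ by inclusion.
\end{definition}

\begin{definition}[Tukey~\cite{tukey}]
A map $f\colon P\to Q$ between directed sets is \emph{Tukey} if $\{p:f(p)\leq q\}$ is bounded for every $q\in Q$. The notation $P\leq_T Q$ means that such a map exists. In that case we write $P\equiv_T Q$ if also $Q\leq_T P$, and $P<_T Q$ otherwise.
\end{definition}

We need four standard consequences of the definition.
\begin{itemize}
\item[(T1)] \emph{If $\lvert P\rvert\leq\cardc$, then $P\leq_T[\cardc]^{<\omega}$.} Send the elements of $P$ to distinct singletons.
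\item[(T2)] \emph{If $[\cardc]^{<\omega}\leq_T Q$, then there is a sequence $\la q_\xi\ra_{\xi<\omega_1}$ in $Q$ such that no element of $Q$ is above $q_\xi$ for infinitely many $\xi$.} Let $q_\xi$ be the image of $\{\xi\}$ under a Tukey map.
\item[(T3)] \emph{If $P\leq_T Q$ and $P$ has a countable unbounded subset, then so does $Q$.} Take the image of that subset under a Tukey map.
\item[(T4)] \emph{If $e\colon P\to Q$ is an order embedding and each $q\in Q$ is below some value of $e$, then $P\equiv_T Q$.} Choose $g\colon Q\to P$ with $q\leq e(g(q))$ for all $q$. Then $e(p)\leq q$ implies $p\leq g(q)$, and $g(q)\leq p$ implies $q\leq e(p)$, so $e$ and $g$ are Tukey.
\end{itemize}

\section{Ultrafilters}

\begin{definition}
We write $A\subseteq^*B$ when $A\setminus B$ is finite, and $\omega^*$ for the set of nonprincipal ultrafilters on $\omega$. A member $\mcU$ of $\omega^*$ is a \emph{P-point} if every countable subset of $\la\mcU,\supseteq^*\ra$ is bounded.
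\end{definition}

\begin{definition}
A \emph{pseudointersection} of a family of sets is an infinite $X$ such that $X\subseteq^*A$ for every $A$ in the family. The hypothesis $\cardp=\cardc$ says that a family of fewer than $\cardc$ subsets of $\omega$ has a pseudointersection whenever all its finite subfamilies have infinite intersection.
\end{definition}

Isbell~\cite{isbell} found $\mcU\in\omega^*$ with $\la\mcU,\supseteq\ra\equiv_T[\cardc]^{<\omega}$ and asked whether any other Tukey class occurs. Cancino-Manr\'iquez and Zapletal~\cite{cz} have shown that consistently none does. In the other direction, the main theorem of~\cite{milovich} reads as follows. Here $\Diamond(E^\cardc_\omega)$ is the diamond principle on the ordinals below $\cardc$ of cofinality $\omega$.

\begin{theorem}[Milovich~{\cite[Theorem~3.11]{milovich}}]\label{THMold}
Under $\Diamond(E^\cardc_\omega)$ and $\cardp=\cardc$, some non-P-point $\mcU\in\omega^*$ satisfies $\cardc<_T\la\mcU,\supseteq^*\ra\leq_T\la\mcU,\supseteq\ra<_T[\cardc]^{<\omega}$.
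\end{theorem}

Milovich takes the Fubini sum of countably many P-points, which he builds simultaneously. The diamond sequence anticipates possible witnesses to Tukey maximality, and an elementary submodel argument shows that each of them is destroyed.

The simplest earlier proofs that we know come from Dobrinen and Todorcevic~\cite{dt}, whose results already make the diamond unnecessary. Using a combinatorial characterization of nonmeager ideals, they show that every convergent sequence in a P-point has a bounded subsequence. They carry a version of this property to Fubini products by diagonalizing through a chain of subsequences, and they deduce nonmaximality from it \cite[Theorems~14, 16 and~18]{dt}. One can replace the middle step by their theorem that a rapid P-point $\mcV$ is Tukey equivalent to its Fubini square \cite[Corollary~37]{dt}, which passes through $\mcV\times\omega^\omega$; see also \cite{milovich2,bd}. On either route, the lower bound for $\la\mcU,\supseteq^*\ra$ takes a further argument.

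The proof in the next section uses none of these results. It needs neither the subsequence theorem for P-points nor any analysis of products.

\section{Homogeneous sets}

\begin{definition}
A \emph{graph} is a subset of $[\omega]^2$, where $[A]^2$ is the set of two-element subsets of $A$. A set $H\subseteq\omega$ is \emph{homogeneous} for a graph $G$ if $[H]^2\subseteq G$ or $[H]^2\cap G=\emptyset$. We call $\mcV\in\omega^*$ \emph{Ramsey} if it contains a homogeneous set for every graph.
\end{definition}

\begin{theorem}[Ramsey~\cite{ramsey}]
For every graph, each infinite subset of $\omega$ has an infinite homogeneous subset.
\end{theorem}

The first lemma is the classical construction of a Ramsey ultrafilter (see Booth~\cite{booth}). We repeat it to keep the proof self-contained.

\begin{lemma}\label{LEMtower}
If $\cardp=\cardc$, then some Ramsey $\mcV\in\omega^*$ satisfies $\cardc\leq_T\la\mcV,\supseteq\ra$.
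\end{lemma}
\begin{proof}
List all graphs as $\la G_\alpha\ra_{\alpha<\cardc}$. Build a $\subseteq^*$-decreasing sequence $\la H_\alpha\ra_{\alpha<\cardc}$ by taking a pseudointersection of $\{H_\beta:\beta<\alpha\}$ and shrinking it to an infinite set $H_\alpha$ homogeneous for $G_\alpha$. Let
\[
\mcV=\{A\subseteq\omega:H_\alpha\subseteq^*A\text{ for some }\alpha<\cardc\}.
\]
This is a filter of infinite sets with a homogeneous set for every graph. It is an ultrafilter because, for any $B\subseteq\omega$, a set homogeneous for $[B]^2$ either lies inside $B$ or has at most one point in $B$.

Given $A\in\mcV$, split it into two infinite pieces. One piece $B$ is in $\mcV$, so $H_\beta\subseteq^*B$ for some $\beta$. Then $A\not\subseteq H_\alpha$ for all $\alpha\geq\beta$. Thus $\alpha\mapsto H_\alpha$ is Tukey.
\end{proof}

The second lemma adapts Galvin's argument for normal filters on uncountable cardinals \cite[\S3.2]{bhm}; see \cite{bd2} for the connection between Galvin's theorem and Tukey classes. In place of a diagonal intersection we use a homogeneous set, which both selects the subfamily and bounds it.

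\begin{lemma}\label{LEMgalvin}
If $\mcV\in\omega^*$ is Ramsey and $A_\xi\in\mcV$ for all $\xi<\omega_1$, then some $H\in\mcV$ is contained in $A_\xi$ for infinitely many $\xi$.
\end{lemma}
\begin{proof}
There are only countably many sets of the form $\{\xi:A_\xi\cap n=s\}$ with $s\subseteq n<\omega$. Choose $\eta<\omega_1$ outside all those that are finite, and put $A=A_\eta$. Each initial segment of $A$ is then shared by $A_\xi$ for infinitely many $\xi$. Hence we can choose distinct indices $\xi_0,\xi_1,\ldots$ such that the sets $B_m=A_{\xi_m}$ satisfy $B_m\cap(m+1)=A\cap(m+1)$.

Take $H\in\mcV$ homogeneous for the graph
\[
G=\bigl\{\{m,n\}:m<n\text{ and }n\in B_m\bigr\}.
\]
Intersecting with $A$, we arrange that $H\subseteq A$. For $m\in H$, the set $H\cap B_m$ is in $\mcV$, so it contains some $n>m$. Thus $[H]^2$ meets $G$, and therefore $[H]^2\subseteq G$.

Now let $m,n\in H$. If $n>m$, then $n\in B_m$ because $\{m,n\}\in G$. If $n\leq m$, then $n\in A\cap(m+1)\subseteq B_m$. So $H\subseteq B_m$ for each of the infinitely many $m\in H$.
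\end{proof}

We can now prove Theorem~\ref{THMold}, without the diamond and with equivalence in the middle.

\begin{theorem}\label{THMmain}
If $\cardp=\cardc$, then some non-P-point $\mcU\in\omega^*$ satisfies
\[
\cardc<_T\la\mcU,\supseteq^*\ra\equiv_T\la\mcU,\supseteq\ra<_T[\cardc]^{<\omega}.
\]
\end{theorem}
\begin{proof}
Take $\mcV$ from Lemma~\ref{LEMtower}. By that lemma and (T1), we have $\cardc\leq_T\la\mcV,\supseteq\ra\leq_T[\cardc]^{<\omega}$. The cofinite sets form a countable unbounded subset of $\la\mcV,\supseteq\ra$, while $\cf(\cardc)>\omega$, so the first inequality is strict by (T3). The second is strict by Lemma~\ref{LEMgalvin} and (T2).

Since $[\omega]^2$ is countably infinite, it suffices to find $\mcU$ on that set. Let
\[
\mcU=\{G\subseteq[\omega]^2:[A]^2\subseteq G\text{ for some }A\in\mcV\}.
\]
Its members are infinite, it is a filter because $[A]^2\cap[B]^2=[A\cap B]^2$, and it is an ultrafilter because $\mcV$ is Ramsey. For $A,B\in\mcV$, any point of $A\setminus B$ lies in infinitely many members of $[A]^2\setminus[B]^2$. Consequently,
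\begin{equation}\label{EQpairs}
A\subseteq B\iff[A]^2\subseteq[B]^2\iff[A]^2\subseteq^*[B]^2.
\end{equation}
So (T4) applies to $A\mapsto[A]^2$ for both orderings of $\mcU$, and gives
\[
\la\mcU,\supseteq^*\ra\equiv_T\la\mcV,\supseteq\ra\equiv_T\la\mcU,\supseteq\ra.
\]
The required inequalities follow. By (T3), $\la\mcU,\supseteq^*\ra$ also inherits a countable unbounded subset from $\la\mcV,\supseteq\ra$; that is, $\mcU$ is not a P-point.
\end{proof}

The ultrafilter $\mcU$ is well known: it is a copy of the Fubini square of $\mcV$. Such descriptions of the Fubini powers of a Ramsey ultrafilter appear in the work of Raghavan and Todorcevic~\cite{rt} (see also \cite[Section~3]{kr}), and the equivalence $\la\mcU,\supseteq\ra\equiv_T\la\mcV,\supseteq\ra$ is a case of \cite[Corollary~37]{dt}. Likewise, the conclusion of Lemma~\ref{LEMgalvin} holds for all P-points by \cite[Section~3]{dt}. What we contribute is the shorter route. Equation~\eqref{EQpairs} turns every clause of Theorem~\ref{THMold} into a statement about $\la\mcV,\supseteq\ra$, and there one graph settles nonmaximality.

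\section{A question}

The hypothesis $\cardp=\cardc$ was used only in Lemma~\ref{LEMtower}. In fact, any Ramsey ultrafilter $\mcV=\{X_\alpha:\alpha<\cardc\}$ with no base of size less than $\cardc$ would do, by a standard argument. Choose $Y_\alpha\in\mcV$ containing no $X_\beta$ with $\beta<\alpha$. Then $X_\beta\subseteq Y_\alpha$ implies $\alpha\leq\beta$, so $\alpha\mapsto Y_\alpha$ is Tukey. From an arbitrary Ramsey ultrafilter, our proof gives all of Theorem~\ref{THMmain} except the lower bound $\cardc$.

\begin{question}
Does the conclusion of Theorem~\ref{THMmain} follow from the mere existence of a Ramsey ultrafilter?
\end{question}

\end{document}
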